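# The classification of hereditary braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markl characterized the Koszul and Börjeson braces among hereditary natural braces by arithmetic conditions. He asked which braces are hereditary, and he conjectured an analogue for Lie algebras. We work in characteristic zero with no arithmetic conditions. Up to scaling there are exactly four nontrivial hereditary natural $L_\infty$-braces. There are exactly three normalized hereditary natural $A_\infty$-braces whose ternary operation does not permute its arguments. Markl's conjecture for Lie algebras is false, but a corrected version holds over $\mathbb Q$ for every operad with finitely many binary generators.

## 1. Introduction

Let $k$ be a field of characteristic zero. Let $A$ be a graded commutative, associative or Lie algebra, not necessarily unital. Let $\Delta$ be a square-zero linear operator of degree $1$ on $A$, not assumed to be a derivation.

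A *natural operation* is a linear combination of multilinear monomials in the product and $\Delta$, evaluated with Koszul signs [M1, Prop. 3.3]. *Natural braces* are natural operations $m_1=\Delta,m_2,m_3,\dots$ of degree $1$ that form a shifted $L_\infty$-, $A_\infty$- or $C_\infty$-algebra, respectively. They are *normalized* if
$$m_2(a,b)=\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b).$$
They are *hereditary* if they satisfy, for all $n\ge1$,
$$(H_n)\qquad\text{for every }(A,\Delta),\quad m_n=0\ \Longrightarrow\ m_{n+1}=0 .$$
Heredity is what makes "$m_{r+1}=0$" a sensible definition of a derivation of order at most $r$. Condition $(H_1)$ always holds. We write $C_n$ for the coefficient of $\Delta(a_1\cdots a_n)$ in $m_n$, and $\mu_n(a_1,\dots,a_n)=a_1\cdots a_n$.

### Previous results

Markl [M1] obtained the following in the commutative and associative cases.

1. All natural braces are *twistings* $m=\phi^{-1}\Delta\phi$ by a unique natural automorphism $\phi=(\mathrm{id},\phi_2,\phi_3,\dots)$ of the cofree coalgebra. They are normalized if and only if $\phi_2=\mu_2$ (Theorems 4.1 and 4.9). We use this result.
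2. The Koszul braces [K] are the only normalized hereditary $L_\infty$-braces that are defined over $\mathbb Z$ and have $C_3=\pm1$ (Theorem 4.11).
3. The Börjeson braces [B] are the only normalized hereditary $A_\infty$-braces that are defined over $\mathbb Z$ and recursive, which requires $C_n=\pm1$ for all $n$ (Theorem 4.3). The proof starts from $\phi_3=\pm\mu_3$ and uses heredity over $\mathbb Z$ to exclude the minus sign (Proposition 4.5).

In each case Markl found one further hereditary example. He asked which generating series give hereditary braces [M1, §2.4, Problem]. For Lie algebras he wrote down the first three braces of a twisting and conjectured that this twisting is hereditary and recursive [M1, §2.5].

Later work gave a geometric interpretation [M2] and Lie-theoretic formulas [MR]. Manetti [Ma] proved a uniqueness theorem, under different axioms, for non-hereditary $L_\infty$-brackets on associative algebras. The twisting construction was extended to operads [DSV] and properads [CV]. To my knowledge, statements 2 and 3 have remained the best classification results for hereditary braces, and both the problem and the conjecture have remained open.

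### New results

In the commutative case $\phi_n=f_n\mu_n$ for scalars $f_n$, and we put $\phi(t)=\sum f_nt^n/n!$.

**Theorem A.** *The hereditary natural $L_\infty$-braces are the trivial braces $(\Delta,0,0,\dots)$ and the rescalings $m_n\mapsto\lambda^{n-1}m_n$, $\lambda\in k^\times$, of the twistings by the following four series.*

| $\phi(t)$ | $t+t^2/2$ | $e^t-1$ | $t/(1-t/2)$ | $-\log(1-t)$ |
|---|---|---|---|---|
| $C_3$ | $0$ | $1$ | $3/2$ | $2$ |

This solves Markl's problem. The first series is his extra example, and the second gives the Koszul braces.

**Corollary.** *Among normalized hereditary natural $L_\infty$-braces over $k$, each of the following conditions characterizes the Koszul braces:*

* *$C_3=\pm1$;*
* *some $m_n$ vanishes for the operator $\Delta=\partial_x\partial_\theta$ on $k[x,\theta]$, where $|x|=0$ and $|\theta|=-1$.*

In the associative case, call an operation *planar* if its arguments appear in their given order in every monomial. If all $\phi_n=f_n\mu_n$, we put $\phi(t)=\sum f_nt^n$.

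**Theorem B.** *Normalized natural $A_\infty$-braces with planar $m_3$ are hereditary if and only if they are the twisting by one of the following three series.*

| $\phi(t)$ | $t+t^2$ | $t/(1-t)$ | $(1-\sqrt{1-4t})/2$ |
|---|---|---|---|
| $C_3$ | $0$ | $1$ | $2$ |

Planarity of $m_3$ means $\phi_3\in k\mu_3$, which is weaker than the condition $\phi_3=\pm\mu_3$ used in Markl's proof. Nothing is assumed about $m_n$ for $n\ge4$. The second series gives the Börjeson braces. The third occurs in [M1, Example 1.4], where its heredity was not observed.

**Theorem C.** *No twisting by a natural automorphism of the cofree Lie coalgebra that begins with Markl's three $C_\infty$-braces satisfies both $(H_3)$ and $(H_4)$. Hence the conjecture of [M1, §2.5] is false, however its identification of the free Lie algebra with the cofree Lie coalgebra is extended beyond arity $3$.*

For an operad $P$, let $F_P$ denote the free algebra functor and $F_P^c$ the cofree conilpotent coalgebra functor.

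**Theorem D.** *Let $P$ be an operad of ungraded $\mathbb Q$-vector spaces, with $P(0)=0$ and $P(1)=\mathbb Q$, generated by a finite-dimensional $P(2)$. There is an explicit natural isomorphism $F^c_P\cong F_P$ with the following property. For a $P$-algebra $A$, twist $\Delta$ by the automorphism of $F_P^cA$ whose components are given by $F_P^cA\cong F_PA\to A$. Then:*

1. *$m_2=0$ if and only if $\Delta$ is a derivation;*
2. *the braces are hereditary;*
3. *if $m_{r+1}=0$, then $\Delta$ is determined by its values on products of at most $r$ generators of $A$.*

Thus the general expectation of [M1, §2.6] holds in characteristic zero for a suitable identification.

We do not classify $A_\infty$-braces with non-planar $m_3$, nor all hereditary $C_\infty$-braces.

## 2. Heredity as a linear condition

Let $\mathrm{Fr}$ be the free algebra of the given type with a square-zero operator $\Delta$, on generators $x_1,\dots,x_{n+1}$ of degree $0$.

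**Lemma 1.** *Condition $(H_n)$ holds if and only if $m_{n+1}(x_1,\dots,x_{n+1})$ is a linear combination in $\mathrm{Fr}$ of the elements*
$$y_1\,m_n(y_2,\dots,y_{n+1}),\qquad m_n(y_1,\dots,y_iy_{i+1},\dots,y_{n+1}),\qquad m_n(y_1,\dots,y_n)\,y_{n+1},$$
*where $(y_1,\dots,y_{n+1})$ runs over the permutations of the generators.*

*Proof.* Such an identity holds, with Koszul signs, in every $(A,\Delta)$. It therefore implies $(H_n)$.

Conversely, let $I$ be the smallest $\Delta$-stable ideal of $\mathrm{Fr}$ containing all values of $m_n$. Applying $(H_n)$ to $\mathrm{Fr}/I$ gives $m_{n+1}(x_1,\dots,x_{n+1})\in I$.

The ideal $I$ is spanned by the elements obtained by evaluating $m_n$ on monomials, and then repeatedly multiplying by monomials and applying $\Delta$. These elements are homogeneous in each $x_i$ and in $\Delta$. Those containing each $x_i$ once and $\Delta$ once are exactly the listed ones. ∎

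The identity in Lemma 1 contains one $\Delta$ in each monomial. It therefore follows from the algebra axioms and the linearity of $\Delta$ alone, and it remains valid when $\Delta$ is any linear operator of degree $0$. We use this in §5.

On the tensor coalgebra, put $\psi=\phi^{-1}$. The equations $m=\psi\Delta\phi$ and $\phi m=\Delta\phi$ read
$$m_n=\sum_{i_1+\dots+i_r=n}\ \sum_{j=1}^r\psi_r(\phi_{i_1}\otimes\dots\otimes\Delta\phi_{i_j}\otimes\dots\otimes\phi_{i_r}),\tag{1}$$
$$\sum_{r+s<n}\phi_{r+1+s}(\mathrm{id}^{\otimes r}\otimes m_{n-r-s}\otimes \mathrm{id}^{\otimes s})=\Delta\phi_n .\tag{2}$$

## 3. Commutative algebras: proof of Theorem A

If $f_2=0$, then $m_2=0$ identically, and heredity forces the trivial braces. Otherwise we rescale so that $f_2=1$. Write
$$\phi'(t)=\sum p_jt^j,\qquad 1/\phi'(t)=\sum q_rt^r,\qquad p=p_2=C_3/2 .$$
Coefficients with negative index are zero. We have
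$$p_0=p_1=q_0=1,\qquad q_1=-1,\qquad q_2=1-p,\qquad q_3=2p-1-p_3 .$$

For a free variable $a$ of degree $0$, put $L_n=m_n(a,\dots,a)/n!$. The equation $\phi m=\Delta\phi$ gives $\phi'(a)\sum L_n=\Delta\phi(a)$, as in [M2]. Thus
$$L_n=\sum_{j+r=n-1}p_jq_r\langle j,r\rangle,\qquad \langle j,r\rangle:=\frac{a^r\Delta(a^{j+1})}{j+1}.$$
The elements $\langle j,r\rangle$ are linearly independent. Let $\partial$ be the derivative with respect to $a$ in the direction $a^2$. Then
$$\partial\langle j,r\rangle=(j+2)\langle j+1,r\rangle+r\langle j,r+1\rangle .$$

Setting all variables equal to $a$ in Lemma 1 shows that $(H_n)$ implies $L_{n+1}=\alpha\,\partial L_n+\beta\,aL_n$ for some scalars $\alpha,\beta$. Polarization gives the converse. So $(H_n)$ holds if and only if there are $\alpha,\beta$, depending on $n$, such that
$$p_jq_r=\alpha(j+1)p_{j-1}q_r+\big(\alpha(r-1)+\beta\big)p_jq_{r-1}\qquad\text{for all } j+r=n.\tag{3}$$

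### The four series are hereditary

Let $n\ge2$.

* **$\phi'=1+t$.** Here $q_r=(-1)^r$ and $p_n=0$. Take $\alpha=0$ and $\beta=-1$.
* **$\phi'=e^t$.** Here $p_{j-1}=jp_j$ and $q_{r-1}=-rq_r$. Since $j(j+1)-r(r-1)=n(n+1-2r)$, we can take $\alpha=\frac1{n(n+1)}$ and $\beta=-\frac2{n+1}$.
* **$\phi'=(1-t/2)^{-2}$.** Here $(j+1)p_{j-1}=2jp_j$ and $(r-3)q_{r-1}=2rq_r$. Take $\alpha=\frac1{2n}$ and $\beta=-\frac1n$.
* **$\phi'=(1-t)^{-1}$.** Only $r=0,1,2$ give conditions. They are $1=(n+1)\alpha$, $\ 1=n\alpha-\beta$ and $\alpha+\beta=0$. Take $\alpha=-\beta=\frac1{n+1}$.

These series have $p=0,\frac12,\frac34,1$, respectively.

### Only these values of $p$ occur

Assume $(H_3)$, $(H_4)$ and $p\neq0$. For $n=3$ and $r=0,1,2$, equations (3) are
$$p_3=4\alpha p,\qquad p(1+\beta)=3\alpha,\qquad 1+\beta=p+(1-2p)\alpha .$$
The last two give $\alpha K=p^2$, where $K=2p^2-p+3$. Hence $K\ne0$ and
$$p_3=\frac{4p^3}{K},\qquad q_3=\frac{(1-p)(4p-3)}K .$$

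For $n=4$ and $r=1,2,3$, with new $\alpha$ and $\beta$, the equations become
$$p^2(1+\beta)=\alpha K,\qquad p(1+\beta)=p^2+(3-4p)\alpha,\qquad q_3(1-2\alpha)=(2\alpha+\beta)(1-p).$$
The first two give $\alpha E=p^3$, where $E=6p^2-4p+3$. Hence $E\neq0$ and
$$2\alpha+\beta=\frac{2p^3+pK-E}{E}=\frac{(4p-3)(p^2-p+1)}E .$$
The third equation, multiplied by $KE$, is now
$$0=(1-p)(4p-3)\big(E-2p^3-K(p^2-p+1)\big)=p^3(1-p)(4p-3)(1-2p).$$
So $p\in\{0,\frac12,\frac34,1\}$ in all cases.

### The value of $p$ determines a hereditary series

Let $n\ge3$, and suppose that $p_0,\dots,p_{n-1}$ agree with the coefficients of one of the four series. Equation (3) with $r=0$ says
$$p_n=\alpha(n+1)p_{n-1}.$$
If $p=0$, this gives $p_n=0$. In the other three cases it suffices to show that $\alpha$ is determined.

The equations with $r=1,2$ involve only $p_0,\dots,p_{n-1}$. Put $\rho_j=(j+1)p_{j-1}/p_j$. The difference $(\alpha',\beta')$ of two solutions of these two equations satisfies
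$$\beta'=\rho_{n-1}\alpha',\qquad \alpha'\big(1+\rho_{n-1}-(1-p)\rho_{n-2}\big)=0 .$$
In the three cases $\rho_j$ equals $j(j+1)$, $2j$ or $j+1$, and $0\le1-p\le\frac12$. So the factor multiplying $\alpha'$ is a positive rational number, and $\alpha'=0$. Theorem A follows by induction. ∎

*Proof of the Corollary.* The first characterization is read off from the table.

For the second, $\partial_x\partial_\theta$ has order two and kills $1$, so its third Koszul brace vanishes. It also kills $x$ and $\theta$, and it sends $x\theta$ to $1$. Hence, for any $\phi$ and any $n\ge2$, polarizing $L_n$ gives
$$m_n(x,\theta,1,\dots,1)=(n-2)!\,[t^{n-2}]\,\frac{\phi''(t)}{\phi'(t)} .$$
For the other three series, $\phi''/\phi'$ is $(1+t)^{-1}$, $(1-t/2)^{-1}$ or $(1-t)^{-1}$. None of these has a zero coefficient. ∎

## 4. Associative algebras: proof of Theorem B

Let $E_n$ be the space of planar $n$-ary operations of degree $1$. It has the basis
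$$[i,j]=x_1\cdots x_i\,\Delta(x_{i+1}\cdots x_j)\,x_{j+1}\cdots x_n,\qquad 0\le i<j\le n .$$
Put $\delta_n=[0,n]-\sum_{i=1}^n[i-1,i]$.

For $0\le q\le n+1$, define $d_q:E_n\to E_{n+1}$ by raising every endpoint $\geq q$ by one. Thus $d_0$ and $d_{n+1}$ multiply by a new variable on the left and on the right. Each other $d_q$ substitutes $x_qx_{q+1}$ for the $q$-th argument.

Encode $[r,n-s]\in E_n$ by the monomial $u^rz^{n-r-s}v^s$. If $\phi$ is planar, equation (2) gives
$$\sum_n m_n=\phi(z)\Big(\sum_{r,s\ge0}f_{r+s+1}u^rv^s\Big)^{-1}=\phi(z)\,\frac{u-v}{\phi(u)-\phi(v)} .\tag{4}$$

**Lemma 2.** *Suppose $\phi_1,\dots,\phi_n$ are planar, and put $S_n=\operatorname{span}(d_0m_n,\dots,d_{n+1}m_n)$. Let $f_{n+1}$ be the coefficient of $\mu_{n+1}$ in $\phi_{n+1}$, and let $\bar m_{n+1}\in E_{n+1}$ be given by (4).*

1. *Condition $(H_n)$ implies $\bar m_{n+1}\in S_n$. The converse holds if $\phi_{n+1}$ is planar.*
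2. *If $\delta_{n+1}\notin S_n$, then at most one $\phi_{n+1}$ satisfies $(H_n)$, and it is planar.*

*Proof.* Write $\phi_{n+1}=\sum_\sigma\xi_\sigma x_{\sigma(1)}\cdots x_{\sigma(n+1)}$. By (2),
$$m_{n+1}=\bar m_{n+1}+\sum_{\sigma\ne\mathrm{id}}\xi_\sigma\,\delta_{n+1}(x_{\sigma(1)},\dots,x_{\sigma(n+1)}),$$
and $\bar m_{n+1}-f_{n+1}\delta_{n+1}$ depends only on $\phi_1,\dots,\phi_n$.

Since $m_n$ is planar, the criterion of Lemma 1 splits according to the order of the variables. It says that $\bar m_{n+1}\in S_n$ and that $\xi_\sigma\delta_{n+1}\in S_n$ for all $\sigma\neq\mathrm{id}$. Both assertions follow. ∎

### The three series are hereditary

We also check in each case that $\delta_{n+1}\notin S_n$ for $n\ge4$. For this it suffices to find a term of $\delta_{n+1}$ that occurs in no $d_qm_n$. This device is taken from [M1, Prop. 4.4].

**The series $t+t^2$.** The right side of (4) is $(z+z^2)/(1+u+v)$. So $m_{n+1}=-d_0m_n-d_{n+1}m_n$ for $n\geq2$. For $n\ge3$, the term $[0,n+1]$ occurs in no $d_qm_n$.

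**The series $t/(1-t)$.** The right side of (4) is $(1-u)(1-v)z/(1-z)$. So for $n\ge3$,
$$m_n=[0,n]-[0,n-1]-[1,n]+[1,n-1]\qquad\text{and}\qquad m_{n+1}=d_2m_n .$$
Also $m_3=d_1m_2-d_0m_2$. For $n\ge3$, the term $[0,1]$ occurs in no $d_qm_n$.

**The series $(1-\sqrt{1-4t})/2$.** Here $\phi=t+\phi^2$, so the right side of (4) is $\phi(z)(1-\phi(u)-\phi(v))$. Put $\tau^n_i=[0,n]-[0,i]-[i,n]$. For $n\geq 2$ we have $f_n=\sum_i f_if_{n-i}$, and therefore
$$m_n=\sum_{i=1}^{n-1}f_if_{n-i}\,\tau_i^n .$$
It follows that
$$d_{q+1}m_n-d_qm_n=f_qf_{n-q}\,(\tau_q^{n+1}-\tau_{q+1}^{n+1}),\qquad 1\le q\le n-1 .$$
The $f_i$ are Catalan numbers, so they are nonzero. Thus all the $\tau_i^{n+1}$ are congruent modulo $S_n$. Then $0\equiv d_1m_n\equiv f_n\tau_1^{n+1}$, so they all lie in $S_n$. Hence $m_{n+1}\in S_n$.

Every term of every $d_qm_n$ has an endpoint in $\{0,1,n,n+1\}$. So for $n\ge4$, the term $[2,3]$ occurs in no $d_qm_n$.

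### Consequences of $(H_3)$

Now consider arbitrary normalized hereditary braces with planar $m_3$. The part of $m_3$ with $\Delta$ outermost is $\Delta\phi_3$, so $\phi_3=f\mu_3$ with $f=C_3$. Put
$$g=f_4,\qquad c=2f-1-g,\qquad c'=4f-3-g .$$
Formula (4) gives
$$\begin{aligned}
m_3={}&f[0,3]-[0,2]-[1,3]+(1-f)([0,1]+[2,3])+(2-f)[1,2],\\
\bar m_4={}&g[0,4]-f([0,3]+[1,4])+(1-f)([0,2]+[2,4])+(2-f)[1,3]\\
&+c([0,1]+[3,4])+c'([1,2]+[2,3]).
\end{aligned}$$

Let $Q=f^2-f+2$. Define a linear functional $\ell$ on $E_4$ by $\ell[i-1,i]=0$ and
$$\ell[0,4]=Q,\qquad \ell[0,3]=\ell[1,4]=2f,\qquad \ell[0,2]=\ell[2,4]=f^2-f,\qquad \ell[1,3]=f^2+f .$$
Substitution gives $\ell(d_qm_3)=0$ for all $q$, and
$$\ell(\delta_4)=Q,\qquad \ell(\bar m_4)=Qg-f^2(3f-1).$$

So $(H_3)$ forces $Qg=f^2(3f-1)$. The polynomial $Q$ does not vanish at $0$ or at $\frac13$, hence $Q\ne0$. Therefore $\delta_4\notin S_3$. By Lemma 2, $\phi_4$ is planar, and
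$$g=\frac{f^2(3f-1)}Q,\qquad c'=\frac{(f-1)(f-2)(f-3)}Q .\tag{5}$$

### Consequences of $(H_4)$

By Lemma 2, $\bar m_5$ is a linear combination of $d_0m_4,\dots,d_5m_4$. Formula (4) is invariant under the reflection $[i,j]\mapsto[n-j,n-i]$, and this reflection interchanges $d_qm_4$ and $d_{5-q}m_4$. After averaging, we may assume that the six coefficients are $(\gamma,\alpha,\beta,\beta,\alpha,\gamma)$.

The coefficients of $[0,4],[0,3],[1,4],[1,3],[0,2]$ in $\bar m_5$ are $-g,\ f(1-f),\ f(2-f),\ c',\ c$. Comparing them gives
$$\begin{aligned}
g(1+\gamma)&=f(\alpha+2\beta), &&\text{(a)}\\
f(1-f)&=(1-f)(\alpha+\beta)-f(\alpha+\gamma), &&\text{(b)}\\
f(2-f)&=2(2-f)\beta-2f\gamma, &&\text{(c)}\\
c'(1-\beta)&=(2-f)\alpha+(3-2f)\gamma, &&\text{(d)}\\
c(1-\alpha)&=(1-f)(\alpha+\beta+\gamma). &&\text{(e)}
\end{aligned}$$

Suppose $f\notin\{0,1,2\}$. Equations (b) and (c) give
$$\beta=(1-2f)\alpha+f^2/2,\qquad f\gamma=(2-f)(\beta-f/2).$$
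By (5), equation (a) reads $(3f-1)(f+f\gamma)=Q(\alpha+2\beta)$. After substitution this becomes
$$(f-1)\big(4R\alpha-f^2(5f-7)\big)=0,\qquad R=5f^2-7f+4 .$$
The polynomial $R$ does not vanish at $0$ or at $\frac75$, hence $R\neq0$. We obtain
$$\alpha=\frac{f^2(5f-7)}{4R},\qquad\beta=\frac{f^2(5f+1)}{4R},\qquad\gamma=\frac{(f-2)(5f^2-15f+8)}{4R}.$$

Multiplying (d) by $4QR/(f-2)$ gives
$$\begin{aligned}0&=(f-1)(f-3)\big(4R-f^2(5f+1)\big)-Q\big((3-2f)(5f^2-15f+8)-f^2(5f-7)\big)\\&=2f(f-1)^3(5f+1).\end{aligned}$$
So $f=-\frac15$. Then $\alpha=-\frac1{70}$, $\beta=0$, $\gamma=-\frac{11}{10}$ and $c=-\frac{48}{35}$. The two sides of (e) are $-\frac{1704}{1225}$ and $-\frac{1638}{1225}$, a contradiction.

Hence $f\in\{0,1,2\}$, and (5) gives $g=0,1,5$, respectively. So $\phi$ agrees with one of the three series through arity $4$. For these series $\delta_{n+1}\notin S_n$ when $n\ge4$. Lemma 2 and induction give agreement in all arities. ∎

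## 5. Lie algebras: proof of Theorem C

### Low arities

The cofree Lie coalgebra is the tensor coalgebra modulo shuffle products. Its natural automorphisms are given by multilinear Lie polynomials $\phi_n$ that vanish on shuffles, and the twisting is again given by (1). We use standard facts about shuffles and free Lie algebras from [R]. Put
$$\begin{gathered}T=[x_1,[x_2,x_3]]+[[x_1,x_2],x_3],\\ U=[x_1,T(x_2,x_3,x_4)]+[T(x_1,x_2,x_3),x_4],\qquad V=[[x_1,x_2],[x_3,x_4]].\end{gathered}$$

By Ree's theorem, a multilinear Lie polynomial $u$ vanishes on shuffles if and only if
$$\sum_\sigma u(x_{\sigma(1)},\dots,x_{\sigma(n)})\otimes\xi_{\sigma(1)}\cdots\xi_{\sigma(n)}\in\mathrm{Lie}(n)\otimes\mathrm{Lie}(n),$$
where the $\xi_i$ are free associative variables. If $u$ and $v$ have this property, so does $[u,v]+[v,u]$ with the arguments distributed consecutively, as one sees by taking brackets in both tensor factors. So $T$, $U$ and $V$ vanish on shuffles.

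The space of all such polynomials is $(\mathrm{Lie}(n)\otimes\mathrm{Lie}(n))^{\Sigma_n}$. Since $\mathrm{Lie}(3)=S^{(2,1)}$ and $\mathrm{Lie}(4)=S^{(3,1)}\oplus S^{(2,1,1)}$, it has dimension $1$ for $n=3$ and $2$ for $n=4$. The nonzero polynomials $U$ and $V$ are independent, because only $V$ vanishes when $x_1=x_2=x_3$.

A normalized automorphism and its inverse therefore have the form
$$\begin{aligned}\phi&=(\mathrm{id},\ [\,,\,],\ fT,\ gU+hV,\ \dots),\\ \psi&=(\mathrm{id},\ -[\,,\,],\ (1-f)T,\ (2f-1-g)U+(2f-1-h)V,\ \dots).\end{aligned}$$

Markl's automorphism has $\psi_3=2\phi_3$ [M1, §2.5], so it has $f=\frac13$. Indeed, for this value his brace $c_3^\Delta\{v_1,\{v_2,v_3\}\}$ equals $m_3(v_1,v_2,v_3)-m_3(v_1,v_3,v_2)$. From now on $f=\frac13$, and we assume $(H_3)$ and $(H_4)$.

### A test algebra

Let $W=k\langle a,e,D\rangle$, with $|a|\in\{0,1\}$, $|e|=2|a|$ and $|D|=0$. Regard $W$ as a Lie algebra under the graded commutator. Let $Wb$ be the free left module on a generator $b$ of degree $0$, and form the Lie algebra $W\ltimes Wb$.

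Define an operator $\Delta$ of degree $0$ as follows. On $Wb$ it is left multiplication by $D$. On $W$ it sends $w:=a^2$ to $e$ and all other monomials to $0$. By the remark after Lemma 1, we may test our identities on this operator.

We omit the final $b$ when writing values in $Wb$, and we put $M_n=m_n(a,\dots,a,b)$.

Substitute $(a,\dots,a,b)$ into the identity of Lemma 1 for $n=3,4$. In these arities $m_n(a,\dots,a)=0$, because $a^{\otimes n}$ is a nonzero multiple of the shuffle product of $a^{\otimes 2}$ and $a^{\otimes(n-2)}$. The shuffle relations also let us move the argument lying in $Wb$ to the last position. Hence
$$M_{n+1}\in\operatorname{span}\big\{aM_n,\ \ M_na,\ \ m_n(a,\dots,[a,a],\dots,a,b)\big\},\qquad n=3,4.\tag{6}$$

### Condition $(H_3)$ determines $g$ and $h$

First take $|a|=0$. Then $[a,a]=0$, and (1) gives
$$M_3=\tfrac13Da^2-aDa+\tfrac23a^2D,\qquad M_4=gDa^3-\tfrac13aDa^2+\tfrac23a^2Da-(\tfrac13+g)a^3D .$$
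The functional $a^rDa^s\mapsto2^s$ kills $aM_3$ and $M_3a$. It sends $M_4$ to $7g-\frac13$. So $g=\frac1{21}$.

From now on take $|a|=1$. Then $[a,a]=2w$ and $[a,w]=0$. We have
$$T(a,a,b)=3a^2,\qquad T(y,z,b)=2yz-zy\quad\text{if $y$ or $z$ is even},$$
and the following values of $U$ and $V$.

| arguments | $U$ | $V$ |
|---|---|---|
| $(a,a,a,b)$ | $3a^3$ | $2a^3$ |
| $(e,a,a,b)$ | $6ea^2-3a^2e$ | $ea^2-aea$ |
| $(a,e,a,b)$ | $2aea-a^2e$ | $aea-ea^2$ |
| $(a,a,e,b)$ | $5a^2e-aea-3ea^2$ | $2a^2e$ |

Put $\eta=3g+2h$. Formula (1) gives
$$\begin{aligned}
M_3&=Da^2-aDa-2e,\\
m_3(w,a,b)&=\tfrac13Da^3-a^2Da+\tfrac23a^3D-\tfrac23ae+\tfrac13ea,\\
m_3(a,w,b)&=\tfrac13Da^3-aDa^2+\tfrac23a^3D+\tfrac43ae-\tfrac23ea,\\
M_4&=\eta Da^3-aDa^2+(1-\eta)a^3D+\tfrac43ae-\tfrac23ea .
\end{aligned}$$
Consider the functional with values $2,2,1$ on $Da^3,\ aDa^2,\ ae$, and with value $0$ on all other monomials. It kills the right side of (6) for $n=3$, and it sends $M_4$ to $2\eta-\frac23$. So $\eta=\frac13$ and $h=\frac2{21}$. Consequently
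$$\psi_3=\tfrac23T,\qquad\psi_4=-\tfrac1{21}(8U+9V).$$

### Condition $(H_4)$ fails

We compute modulo $Da^4$ and $a^4D$. Since $\Delta a=0$, this removes all contributions of $\phi_5$ and $\psi_5$. Put
$$\begin{aligned}
Y&=\psi_3(e,w,b)+\psi_3(w,e,b),\\
Y_1&=\psi_3(e,a,ab)+\psi_3(w,a,Dab),\\
Y_2&=\psi_3(a,e,ab)+\psi_3(a,w,Dab),\\
Z&=\psi_3(a,a,Da^2b)-2ea^2-2a^2Da^2-\tfrac13aDa^3.
\end{aligned}$$
Formula (1) gives
$$\begin{aligned}
m_4(w,a,a,b)&\equiv\psi_4(e,a,a,b)+2Y+Y_1-ea^2-a^2Da^2,\\
m_4(a,w,a,b)&\equiv\psi_4(a,e,a,b)+Y_2-\tfrac13aDa^3,\\
m_4(a,a,w,b)&\equiv\psi_4(a,a,e,b)+2Y+Z,\\
M_5&\equiv2\psi_4(e,a,a,b)+2\psi_4(a,e,a,b)+2\psi_4(a,a,e,b)\\
&\quad+\psi_4(a,a,a,Dab)+4Y+2Y_1+2Y_2+Z .
\end{aligned}$$
The resulting coefficients, multiplied by $21$, are as follows.

| | $aDa^3$ | $a^2Da^2$ | $a^3Da$ | $a^2e$ | $aea$ | $ea^2$ |
|---|---|---|---|---|---|---|
| $aM_4$ | 7 | −21 | 0 | 28 | −14 | 0 |
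| $M_4a$ | −21 | 0 | 14 | 0 | 28 | −14 |
| $m_4(w,a,a,b)$ | 0 | −21 | 14 | 52 | −5 | −22 |
| $m_4(a,w,a,b)$ | −7 | 0 | 14 | 8 | 3 | −5 |
| $m_4(a,a,w,b)$ | −7 | 0 | 0 | −30 | 8 | 10 |
| $M_5$ | −7 | 0 | 14 | 4 | 12 | −6 |

The vector $(30,-2,13,1,20,8)$ is orthogonal to the first five rows. Its product with the last row is $168$. This contradicts (6) for $n=4$. ∎

## 6. Binary operads: proof of Theorem D

We take $\phi$ to be an exponential, a form of twisting also used in [DSV] and [MR]. A purely binary exponent gives heredity, and a positive definite exponent gives the isomorphism.

We have $F_P^cA=\bigoplus_n(P(n)^*\otimes A^{\otimes n})_{\Sigma_n}$. An invariant tensor in $P(n)\otimes P(n)$ is an equivariant map $P(n)^*\to P(n)$. It defines a natural map from the arity $n$ part of $F_P^cA$ to that of $F_PA$. If $A$ is a $P$-algebra, we can compose this map with $F_PA\to A$.

Choose a basis $(e_s)$ of $P(2)$ consisting of symmetric and antisymmetric operations. The tensor $\omega=\sum_se_s\otimes e_s$ is invariant. It defines a locally nilpotent coderivation $\hat\omega$ of $F_P^cA$. Put $\phi=\exp\hat\omega$.

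**The isomorphism.** For $1\le i<j\le n+1$, define $\iota_{ijs}:P(n)\to P(n+1)$ by
$$\iota_{ijs}(p)=p\big(e_s(x_i,x_j),x_1,\dots,\widehat{x_i},\dots,\widehat{x_j},\dots,x_{n+1}\big).$$
The decomposition maps of $P^*$ are the transposes of the compositions of $P$; see [LV, §6.4] for the resulting convolution product. Hence the components of $\phi$ are given by the tensors
$$\phi_1=\mathrm{id}\otimes\mathrm{id},\qquad \phi_{n+1}=\frac1n\,\phi_n\circ\hat\omega=\frac1n\sum_{i<j}\sum_s(\iota_{ijs}\otimes\iota_{ijs})(\phi_n).$$

We claim that $\phi_n$ is a positive definite symmetric form on the rational vector space $P(n)^*$. This is clear for $n=1$. For $\lambda\in P(n+1)^*$ we have
$$\phi_{n+1}(\lambda,\lambda)=\frac1n\sum_{i<j}\sum_s\phi_n(\iota_{ijs}^*\lambda,\iota_{ijs}^*\lambda).$$
By induction this is positive unless $\lambda$ kills the image of every $\iota_{ijs}$. These images span $P(n+1)$, because every binary tree has a vertex whose two inputs are leaves. This proves the claim.

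So each $\phi_n:P(n)^*\to P(n)$ is bijective, and it stays bijective over $k$. These maps form the required natural isomorphism $F^c_P\cong F_P$.

**The three properties.** The brace $m_2$ consists of the Leibniz defects of $\Delta$ with respect to the operations $e_s$. This proves assertion 1.

Let $\hat m_n$ be the coderivation whose only component is $m_n$. Expanding $m=e^{-\hat\omega}\Delta e^{\hat\omega}$ by arity gives
$$\hat m_{n+1}=\frac1n\,[\hat m_n,\hat\omega].$$
This proves assertion 2.

If $m_{r+1}=0$, then $m_n=0$ for all $n>r$. For $\lambda\in P(n)^*$, the element $m_n(\lambda;a_1,\dots,a_n)$ is the sum of $\Delta\big(\phi_n(\lambda)(a_1,\dots,a_n)\big)$ and terms in which $\Delta$ is applied to a product of fewer than $n$ of the $a_i$. Since $\phi_n$ is surjective, induction on $n$ proves assertion 3. ∎

Up to rescaling, this construction gives the series $t/(1-t/2)$ for commutative algebras and the Börjeson braces for associative algebras. For Lie algebras it gives hereditary $C_\infty$-braces with $\phi_3=\frac12T$, in place of the conjectured $\frac13T$.

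## References

[B] K. Börjeson, *$A_\infty$-algebras derived from associative algebras with a non-derivation differential*, J. Gen. Lie Theory Appl. 9 (2015).

[CV] R. Campos and B. Vallette, *Universal constructions in homotopical algebra*, arXiv:2510.06941.

[DSV] V. Dotsenko, S. Shadrin and B. Vallette, *Pre-Lie deformation theory*, Mosc. Math. J. 16 (2016); arXiv:1502.03280.

[K] J.-L. Koszul, *Crochet de Schouten–Nijenhuis et cohomologie*, Astérisque, hors série (1985), 257–271.

[LV] J.-L. Loday and B. Vallette, *Algebraic Operads*, Springer, 2012.

[Ma] M. Manetti, *Uniqueness and intrinsic properties of non-commutative Koszul brackets*, arXiv:1512.05480.

[MR] M. Manetti and G. Ricciardi, *Universal Lie formulas for higher antibrackets*, SIGMA 12 (2016); arXiv:1509.09032.

[M1] M. Markl, *On the origin of higher braces and higher-order derivations*, J. Homotopy Relat. Struct. 10 (2015); arXiv:1309.7744. Statement numbers refer to the arXiv version.

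[M2] M. Markl, *Higher braces via formal (non)commutative geometry*, arXiv:1411.6964.

[R] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
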